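# Generalized Mittag–Leffler functions as exact finite-size scaling functions of classical, quantum and strongly anisotropic Ising systems with long-range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-size scaling functions of systems with an interaction decaying as $r^{-d-\sigma}$, $0<\sigma<2$, have been expressed through generalized Mittag–Leffler functions, whose index $\gamma$ distinguishes classical, quantum and strongly anisotropic systems. These expressions concern Gaussian lattice sums, and hence the spherical limit or the lowest order of perturbation theory. We prove that they are exact for Ising spins, in all three cases, whenever $d>(1+\gamma)\sigma$. No small parameter is assumed. We obtain the finite-size corrections to the free energy and to the inverse susceptibility, with their amplitudes, on the disordered side of the scaling region and for any number of finite transverse directions. Exact critical Casimir amplitudes follow.

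## I. INTRODUCTION

Finite-size scaling (FSS) asserts that, near a critical point, the deviation of a finite system from the bulk is a power of its size $L$ times a function of one scaling variable. For long-range (LR) interactions, the calculation of such functions starts from sums of $(t+|q|^\sigma)^{-\gamma}$ over the wave vectors of a periodic box. Extending earlier work on $\gamma=1$ [1] and $\gamma=1/2$, Chamati and Tonchev [2] showed that

$$
\Big[L^{-d}\sum_q-\int\frac{d^dq}{(2\pi)^d}\Big]\frac1{(t+|q|^\sigma)^{\gamma}}
=L^{\gamma\sigma-d}\big[F^\gamma_{d,\sigma}(y)+y^{-\gamma}\big],\qquad y=tL^\sigma, \tag{1.1}
$$

where $F^\gamma_{d,\sigma}$ is an integral of a generalized Mittag–Leffler function.

Equation (1.1) describes non-interacting modes. It and its variants solve $O(n)$ models at $n=\infty$, including anisotropic ones [3] and films [4]. At finite $n$ they have been used within renormalized perturbation theory [5].

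Above the upper critical dimension there are rigorous results on bulk LR ferromagnets [6] and on the short-range quantum Ising model [7]. The rigorous theory of periodic systems in this regime is surveyed in Ref. [8]. It treats the rounding by the zero mode in short-range, hierarchical, weakly coupled or spread-out models, and does not cover the LR Ising model. For the latter, normal approximation on the torus at fixed temperature was obtained in Ref. [9]. To our knowledge, it has not been proved that the function in (1.1) governs an interacting LR lattice system with finite $n$.

Here we prove this for $n=1$, for the three classes of systems of Ref. [2]. The interaction is $J=Kj$, where $j$ is even, $j(0)=0$, $j(x)>0$ for the other $x\in\mathbb Z^d$, and

$$
|x|^{d+\sigma}j(x)\to1\quad(|x|\to\infty),\qquad 0<\sigma<2 .
$$

The confined system is periodic in $s$ directions, $1\le s\le d$. With $\Lambda=\mathbb Z^s\times\{0\}^{d-s}$, it lives on $\mathbb Z^d/L\Lambda$ and has the couplings $J^{\rm per}(x)=\sum_{l\in\Lambda}J(x+Ll)$. The superscript "per" has this meaning for any function.

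### A. Classical case ($\gamma=1$)

The spins $S_x=\pm1$ have the weight $\exp[\frac12\sum_{x,x'}J(x-x')S_xS_{x'}]$, and $f$ is the reduced free energy per site.

### B. Pure quantum case ($\gamma=1/2$)

In terms of Pauli matrices, the Hamiltonian is

$$
\mathcal H=-\tfrac12\sum_{x,x'}J(x-x')S^{(3)}_xS^{(3)}_{x'}-\sum_xS^{(1)}_x ,
$$

and $f$ is the ground-state energy per site. The spin at $X=(x,z)$ is $S_x^{(3)}$ at imaginary time $z\in\mathbb R$. We put $\rho=2$, so that $\gamma=1-1/\rho$.

### C. Anisotropic case ($0<\gamma<1/2$)

Copies of the classical system are stacked along an infinite axis $z\in\mathbb Z$. The spins at $(x,z)$ and $(x,z')$ are coupled by $K_\parallel|z-z'|^{-1-\rho}$, with fixed $K_\parallel>0$ and $1<\rho<2$. Again $\gamma=1-1/\rho$.

In all three cases, infinite directions are limits of free boundary conditions. The symbol $\int dX$ stands for the sum over $x$ and, when $z$ is present, the sum or integral over $z$. We write $G(X)=\langle S_0S_X\rangle$ and $\chi=\int G\,dX$. The subscript $L$ marks the confined system. The critical coupling is $K_c=\sup\{K:\chi<\infty\}$, which is positive and finite in the range considered below [10].

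Our method is to increase the range of the interaction continuously. This idea comes from Polchinski's flow equation and from Hutchcroft's treatment of LR percolation [11]. Ranges comparable to $L$ are summed by the ring approximation [12], for which we derive two-sided error bounds.

## II. GENERALIZED MITTAG–LEFFLER FUNCTIONS AS EXACT SCALING FUNCTIONS

Let $E^\gamma_{\alpha,\beta}(z)=\sum_k(\gamma)_kz^k/[k!\,\Gamma(\alpha k+\beta)]$ be Prabhakar's function [13], and let $A(x)=\sum_{n\in\mathbb Z}e^{-xn^2}$. Define

$$
\Phi(y)=\int_0^\infty dx\,x^{\gamma\frac\sigma2-1}E^\gamma_{\frac\sigma2,\gamma\frac\sigma2}\big(-yx^{\frac\sigma2}\big)\frac{A^s(1/4x)-1}{(4\pi x)^{d/2}},
\qquad \Psi(y)=\int_y^\infty\Phi(y')\,dy' . \tag{2.1}
$$

For $s=d$, Eq. (C1) of Ref. [2] gives $\Phi(y)=F^\gamma_{d,\sigma}(y)+y^{-\gamma}$.

By the Laplace transform used in Ref. [2], $\Phi(y)$ is the sum over $\Lambda\setminus\{0\}$ of the inverse Fourier transform of $(y+|q|^\sigma)^{-\gamma}$. If $h_u(x)$ denotes the density with Fourier transform $e^{-u|q|^\sigma}$, this means

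$$
\Phi(y)=\frac1{\Gamma(\gamma)}\int_0^\infty du\,u^{\gamma-1}e^{-yu}\,\Theta(u),\qquad \Theta(u)=\sum_{l\in\Lambda\setminus\{0\}}h_u(l). \tag{2.2}
$$

The same integral with $u^{\gamma-2}$ gives $\Psi$. We also need

$$
\lambda=d-\gamma\sigma,\qquad \mu=\lambda+\sigma,\qquad\omega=\lambda-\sigma,\qquad
c_{d,\sigma}=\frac{\pi^{d/2}|\Gamma(-\sigma/2)|}{2^\sigma\,\Gamma(\frac{d+\sigma}2)} .
$$

We set $a_\perp=K_cc_{d,\sigma}$, so that $\hat J(0)-\hat J(q)\sim a_\perp|q|^\sigma$ at $K_c$.

**Main result.** *Assume $d>(1+\gamma)\sigma$, that is, $\omega>0$. Let $L\to\infty$ and let $K=K_L\le K_c$ vary so that $L^\sigma/(a_\perp\chi)\to y\in[0,\infty)$. Then, in each of the three cases,*

$$
L^{\mu}\,(f-f_L)\to\frac v2\,\Psi(y), \tag{2.3a}
$$

$$
L^{\lambda}\,\big(\chi_L^{-1}-\chi^{-1}\big)\to\frac{g\,v}{2a_\perp}\,\Phi(y). \tag{2.3b}
$$

*The limits lie in $(0,\infty]$ and are finite for $y>0$. The constants do not depend on $s$ or $y$, and are as follows.*

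**(i)** *The constant $g$ is $\lim_{K\uparrow K_c}\chi_4/\chi^4$, where $-\chi_4$ is the fourth spin cumulant integrated over three of its arguments. This limit exists and $0<g<\infty$.*

**(ii)** *In the classical case $v=1$. Otherwise*

$$
v=\frac{(a_\perp/a_\parallel)^{1/\rho}}{\rho\sin(\pi/\rho)} .
$$

*Here $a_\parallel=K_\parallel c_{1,\rho}$ in the anisotropic case. In the quantum case $a_\parallel\in(0,\infty)$ is the bulk constant in (3.11) below.*

In terms of the effective dimension $D(\gamma)=2d/\sigma+2(1-\gamma)$ of Ref. [2], the hypothesis reads $D(\gamma)>4$.

We recall that $h_u(x)\asymp\min(u^{-d/\sigma},u|x|^{-d-\sigma})$, and that $h_u(x)\sim u|x|^{-d-\sigma}/c_{d,\sigma}$ as $u\to0$ [14]. Thus $\Theta(u)\asymp\min(u,u^{-(d-s)/\sigma})$. With $\zeta_s(a)=\sum_{l\in\mathbb Z^s\setminus\{0\}}|l|^{-a}$ we get

$$
\Phi(y)\sim\gamma\,c_{d,\sigma}^{-1}\,\zeta_s(d+\sigma)\,y^{-1-\gamma},\qquad y\to\infty .
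$$

This is the power law of Ref. [2], where $\Gamma(-\sigma/2)$ should be read as its absolute value.

Moreover, $\Phi(0)$ is finite exactly when $\lambda>s$, and $\Psi(0)$ is finite exactly when $\mu>s$. In these cases the Fourier transform of a power of $|q|$, continued analytically in the exponent, gives

$$
\Phi(0)=\frac{\Gamma(\lambda/2)\,\zeta_s(\lambda)}{2^{\gamma\sigma}\pi^{d/2}\,\Gamma(\gamma\sigma/2)},\qquad
\Psi(0)=\frac{\sigma\,2^{\mu-d-1}\,\Gamma(\mu/2)\,\zeta_s(\mu)}{\pi^{d/2}\,\Gamma\big(1-\frac{\mu-d}2\big)} . \tag{2.4}
$$

## III. SYSTEMS WITH TRUNCATED INTERACTION

From now on, products and powers of kernels written without arguments are convolutions. An interaction $I(x)$ acts as $I(x)\delta(z)$, and its norms refer to $x$ alone. We put $\|h\|_*=\sup_z\sum_x|h(x,z)|$, which equals $\|h\|_1$ in the classical case. Then

$$
\|hh'\|_*\le\|h\|_1\|h'\|_*,\qquad \|Ih\|_\infty\le\|I\|_\infty\|h\|_* . \tag{3.1}
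$$

The constants $c,C>0$ are uniform in $L$ and in $K\in[K_c/2,K_c]$.

### A. Correlation inequalities

Let $U_n$ be the $n$-th spin cumulant. We use the following facts about ferromagnets in zero field.

**(a)** Correlations increase with the couplings, and $G(X+X')\ge G(X)G(X')$ [15].

**(b)** The covariance of two products of spins is at most $\sum\langle S_XS_{X'}\rangle$ in absolute value, where $X$ runs over the first product and $X'$ over the second [15].

**(c)** If $G_{\mathcal S}$ is the two-point function of a region $\mathcal S\ni0$, then [16]

$$
G(X)\le G_{\mathcal S}(0,X)+\int_{X'\in\mathcal S}\int_{X''\notin\mathcal S}G_{\mathcal S}(0,X')\,J(X''-X')\,G(X-X'').
$$

**(d)** $U_4\le0$, $U_6\ge0$ and $U_8\le0$ [17].

**(e)** $|U_4(X_1,\dots,X_4)|\le c_0\int dX\prod_i\langle S_XS_{X_i}\rangle$ [18].

**(f)** When $z$ is present, $0\le\hat G(q,p)\le\min(\chi,C|p|^{-\rho})$.

For the quantum system, (a)–(d) hold for the Trotter approximants. They survive the limits of zero time step, zero temperature and infinite volume, taken in that order. The quantum version of (e) is derived in Appendix A.

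In the quantum case (f) follows from the $f$-sum rule, since the double commutator of $\mathcal H$ with the $S^{(3)}_x$ does not involve $J$. In the anisotropic case it is Gaussian domination [19] for reflections in $z$ alone, which allows arbitrary couplings inside the layers. The periodicity in $z$ used there is immaterial, because a bar of finite cross-section has a unique Gibbs state for $\rho>1$ [10].

Two consequences are

$$
\|G\|_*\le C\chi^\gamma,\qquad G(x,z)\le\int G(x,z')\,dz' . \tag{3.2}
$$

The first is the integral of (f) over $p$. The second needs comment only in the quantum case, where it follows from (a) and $G(0,z)\ge e^{-2|z|}$.

### B. Flow equations and the ring approximation

Let $J$ increase with a parameter, in either geometry, and denote the derivative by a dot. Then

$$
\dot U_n(X_1,\dots,X_n)=\frac12\iint\dot J(X-X')\Big[U_{n+2}(X_1,\dots,X_n,X,X')+\sum_{\mathcal P}U(X_{\mathcal P},X)\,U(X_{\mathcal P^c},X')\Big], \tag{3.3}
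$$

where $\mathcal P$ runs over the subsets of $\{1,\dots,n\}$. As long as $\chi<\infty$, this holds in infinite volume, in integrated form, by (b) and dominated convergence.

For $n=2$, (d) and (e) give

$$
\dot G=G\dot JG-\mathcal R,\qquad0\le\mathcal R\le B\,G^2,\qquad B=\frac{c_0}2(G\dot JG)(0)\le C\|\dot J\|_\infty\,\chi^{1+\gamma}. \tag{3.4}
$$

Define

$$
V(X)=\chi^{-2}\iint|U_4(0,X,X_3,X_4)|\,dX_3\,dX_4 ,
$$

$$
T(X)=\int\dot J(X_3-X_4)\,U_6(0,X,X_3,\dots,X_6)\,dX_3\cdots dX_6 .
$$

By (e), $V\le c_0G^2$. Integrating (3.3) for $n=2$ and $n=4$, we obtain

$$
\partial(\chi^{-1})=-\|\dot J\|_1+b,\qquad b=\tfrac12(\dot JV)(0)=\frac{\|\mathcal R\|_1}{\chi^{2}}\in[0,B], \tag{3.5}
$$

$$
\dot V=2G\dot JV+2b\chi V-\frac T{2\chi^2}. \tag{3.6}
$$

The free energy satisfies $\dot f=-\frac12(\dot JG)(0)$.

Now add to a given system an interaction $\theta I$, with $0\le\theta\le1$, $I\ge0$ and $\|I\|_1\chi_0<1$. Put

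$$
P=IG_0,\qquad M_\theta=\sum_{n\ge0}\theta^nP^n,\qquad H_\theta=G_0M_\theta .
$$

The ring sum $H_\theta$ solves $\dot H=HIH$. We claim that, pointwise,

$$
0\le H_\theta-G_\theta\le\Big(\int_0^1B\,d\theta'\Big)H_\theta^2 . \tag{3.7}
$$

In finite volume $\dot G\le GIG$, and the right-hand side is increasing in $G$. Comparison with $H$ gives the left inequality, and in particular $\chi_\theta<\infty$. Next, $Y=H-G$ satisfies $\dot Y\le2HIY+BH^2$, while $H^2$ solves the homogeneous equation. This gives the right inequality.

By (3.7), a finite susceptibility stays finite under a small increase of the couplings. Hence $\chi(K_c)=\infty$.

### C. Bulk estimates

Let $\eta$ be smooth and non-increasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $r\ge1$ put $J_r(x)=J(x)\eta(|x|/r)$. Then $J_1=0$, and

$$
0\le\dot J_r(x)\le Cr^{-1-d-\sigma}\,1_{|x|\le r},\qquad 2c_1r^{-\sigma}\le\|J-J_r\|_1\le Cr^{-\sigma}
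$$

for some $c_1>0$. For $K<K_c$, integration of (3.5) yields

$$
\chi_r^{-1}=\chi^{-1}+\|J-J_r\|_1-\int_r^\infty b_{r'}\,dr' . \tag{3.8}
$$

For large $r$ we have $\chi_r<r^\sigma/c_1$. Suppose that equality occurs, and let $r_1$ be the largest point where it does. Then $B_r\le Cr^{-1-\lambda}$ for $r\ge r_1$, and (3.8) gives $c_1r_1^{-\sigma}\le Cr_1^{-\lambda}$. Since $\lambda>\sigma$, it follows that $r_1\le C$. By monotonicity in $r$,

$$
\chi_r\le Cr^\sigma,\qquad B_r\le Cr^{-1-\lambda},\qquad B_r\chi_r\le Cr^{-1-\omega}. \tag{3.9}
$$

Monotone convergence extends (3.9), and then (3.8), to $K=K_c$.

The integrability of $B_r\chi_r$ has four further consequences. The first two, derived in Appendix B, are

$$
\int G_r(X)\cosh(cx_i/r)\,dX\le2\chi_r,\qquad i=1,\dots,d, \tag{3.10}
$$

and, when $z$ is present,

$$
\phi_r(p):=\hat G_r(0,p)^{-1}-\chi_r^{-1}\sim a_\parallel|p|^\rho . \tag{3.11}
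$$

The last relation holds as $r\to\infty$ and $K\to K_c$, uniformly for $|p|^\rho\le cr^{-\sigma}$.

The other two are derived in Appendix C. Consider, in either geometry, couplings reached from $J=0$ by an increasing path along which $\int B\chi\le C$. For such couplings,

$$
\|T\|_1\le C\|\dot J\|_\infty\,\chi^{6+\gamma},\qquad\|T\|_*\le C\|\dot J\|_\infty\,\chi^{5+2\gamma}. \tag{3.12}
$$

Finally,

$$
g_r:=\|V_r\|_1/\chi_r^2\to g\in(0,\infty)\qquad(r\to\infty,\ K\to K_c). \tag{3.13}
$$

At fixed $K<K_c$, (e) and dominated convergence give $g_r\to\chi_4/\chi^4$. So (3.13) proves statement (i).

## IV. FINITE-SIZE COMPUTATIONS

Let $K_L$ be as in Sec. II, so that $K_L\to K_c$. Fix a small $\delta>0$ and put $R=L^{1-\delta}$ and $R'=L^{1+\delta}$. We switch on the interaction in three stages, simultaneously in the bulk and in the confined system. A quantity is called negligible if it is $O(L^{-m})$ for every $m$.

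### A. Ranges below $R$

These ranges do not detect the periodicity. We show in Appendix D that $\chi_{r,L}\le2\chi_r$ for $r\le R$, and that

$$
|f_{R,L}-f_R|,\quad\|G_{R,L}-G_R^{\rm per}\|_1,\quad\|G_{R,L}-G_R^{\rm per}\|_\infty,\quad\|V_{R,L}-V_R^{\rm per}\|_\infty \tag{4.1}
$$

are negligible.

### B. Ranges between $R$ and $R'$

We add $\theta I$, with $I=J_{R'}-J_R$ or its periodization. By (3.8) and (3.9),

$$
t_L:=\chi_R^{-1}-\|I\|_1=\chi^{-1}+\|J-J_{R'}\|_1+O(R^{-\lambda}).
$$

If $(1-\delta)\lambda>(1+\delta)\sigma$, then for large $L$

$$
t_L\ge cR'^{-\sigma},\qquad t_LL^\sigma\to a_\perp y,\qquad\chi_R\asymp R^\sigma . \tag{4.2}
$$

By (4.1), confinement changes $t_L$ negligibly. Thus (3.7) applies in both geometries.

Write $\lesssim$ for an inequality up to a constant times $L^{C\delta}$, with $C$ independent of $\delta$. In both geometries, and for all $\theta$,

$$
\chi_\theta^{\pm1}\lesssim L^{\pm\sigma},\quad\|M_\theta\|_1\lesssim1,\quad\|I\|_1\lesssim L^{-\sigma},\quad\|I\|_\infty\lesssim L^{-d-\sigma},\quad B\lesssim L^{-\lambda}.
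$$

We choose $\delta$ so small that the gain $L^{-\omega}$ below outweighs all factors $L^{C\delta}$. Since $B\chi_\theta\lesssim L^{-\omega}$, the bounds (3.12) remain valid in this stage.

*Free energy.* By (3.1) and (3.2), $(IH_\theta^2)(0)\lesssim L^{-\lambda}$. According to (3.7), replacing $G_\theta$ by $H_\theta$ in $\dot f$ therefore costs $\lesssim L^{-2\lambda}=L^{-\mu-\omega}$. In each geometry,

$$
f_R-f_{R'}=\frac12\int_0^1(G_RIM_\theta)(0)\,d\theta+o(L^{-\mu}). \tag{4.3}
$$

*Susceptibility.* Rewrite (3.6) as $\dot V=2HIV+\mathcal E$, where

$$
\mathcal E=-2(H-G)IV+2b\chi_\theta V-\frac{T}{2\chi_\theta^2}.
$$

We have $\|V\|_*\lesssim L^{(1+\gamma)\sigma}$. The factors $\|(H-G)I\|_1$ and $b\chi_\theta$ are both $\lesssim L^{-\omega}$. Together with (3.12), this gives $\|\mathcal E\|_*\lesssim L^{(1+\gamma)\sigma-\omega}$.

Since $\dot M=HIM$, variation of constants yields

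$$
V_\theta=V_RM_\theta^2+M_\theta^2\int_0^\theta(1-\theta'P)^2\,\mathcal E_{\theta'}\,d\theta' .
$$

By (3.1), the last term contributes $\lesssim L^{-\lambda-\omega}$ to $b$. Also $\int_0^1M_\theta^2\,d\theta=M_1$. Hence (3.5) gives, in each geometry,

$$
\chi_{R'}^{-1}=\chi_R^{-1}-\|I\|_1+\tfrac12(V_RIM_1)(0)+o(L^{-\lambda}). \tag{4.4}
$$

*Subtraction.* In the confined system we may replace $G_{R,L}$ and $V_{R,L}$ in (4.3) and (4.4) by $G_R^{\rm per}$ and $V_R^{\rm per}$. Indeed, $|(hIM)(0)|\le\|h\|_\infty\|I\|_1\|M\|_1$, and by (4.1) and the resolvent identity $M_\theta$ changes negligibly in $\|\cdot\|_1$.

Periodization commutes with convolution, so the image $l=0$ cancels against the bulk. What remains is

$$
f_{R'}-f_{R',L}=\frac12\sum_{n\ge1}\frac{\Sigma_n}n+o(L^{-\mu}),\qquad
\chi_{R',L}^{-1}-\chi_{R'}^{-1}=\frac{g_R\chi_R}2\sum_{n\ge1}\Sigma_n+o(L^{-\lambda}), \tag{4.5}
$$

where

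$$
\Sigma_n=\chi_R\sum_{l\in\Lambda\setminus\{0\}}(\nu IP^{n-1})(Ll,0).
$$

Here $\nu=G_R/\chi_R$ in the first formula and $\nu=V_R/\|V_R\|_1$ in the second. All kernels now belong to the bulk.

Put $u_n=a_\perp n\chi_R/L^\sigma$. In Appendix E we show that, for both choices of $\nu$,

$$
L^\mu\Sigma_n\to\frac v{\Gamma(\gamma)}u^{\gamma-1}e^{-yu}\Theta(u)\qquad\text{if }u_n\to u\in(0,\infty), \tag{4.6a}
$$

$$
L^\mu\Sigma_n\le Cu_n^{\gamma-1}e^{-cyu_n}\min\big(u_n,u_n^{-(d-s)/\sigma}\big)\qquad\text{for all }n . \tag{4.6b}
$$

The mesh $u_1$ tends to zero, so the sums (4.5) are Riemann sums for (2.2). We use dominated convergence when the limiting integral is finite, and Fatou's lemma otherwise. This proves (2.3) for the interaction $J_{R'}$.

### C. Ranges above $R'$

Let $\Delta_r=\chi_{r,L}^{-1}-\chi_r^{-1}$. Since $g>0$, we have just shown that $\liminf L^\lambda\Delta_{R'}>0$. By (3.5) and (3.9),

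$$
\dot\Delta_r=b_{r,L}-b_r\ge-Cr^{-1-\lambda}.
$$

As $R'^{-\lambda}=o(L^{-\lambda})$, the difference $\Delta_r$ stays positive. Thus $\chi_{r,L}$ stays finite, and $\chi_{r,L}\le\chi_r$ for all $r\ge R'$.

In the bulk, this stage contributes $O(R'^{-\mu})$ to $f$ and $O(R'^{-\lambda})$ to $\int b$. In the confined system $\|\dot J_r^{\rm per}\|_\infty\le CL^{-s}r^{s-d-\sigma-1}$, so that

$$
0\le f_{R',L}-f_L\le CL^{-s}\int_{R'}^\infty r^{s-d-\sigma-1}\chi_r^\gamma\,dr,
$$

$$
0\le\int_{R'}^\infty b_{r,L}\,dr\le CL^{-s}\int_{R'}^\infty r^{s-d-\sigma-1}\chi_r^{1+\gamma}\,dr .
$$

If $y>0$, then $\chi_r\le\chi\le CL^\sigma$, and these quantities are $o(L^{-\mu})$ and $o(L^{-\lambda})$, respectively.

If $y=0$, we use $\chi_r\le Cr^\sigma$. The first bound becomes $CL^{-s}R'^{\,s-\mu}=o(L^{-\mu})$ when $\mu>s$. The second becomes $CL^{-s}R'^{\,s-\lambda}=o(L^{-\lambda})$ when $\lambda>s$. In the remaining cases the limit is infinite, and the signs of the two contributions suffice. This completes the proof of (2.3).

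## V. CONCLUSION

For $D(\gamma)>4$, the generalized Mittag–Leffler functions give the exact finite-size corrections of interacting Ising systems. We point out two consequences at $K=K_c$.

**(i)** The critical Casimir amplitudes are given by (2.3a) and (2.4). For a classical periodic film ($s=1$, $d\ge2$, $\sigma<d/2$),

$$
f_L-f\sim-\frac{\sigma\,\Gamma(d/2)\,\zeta(d)}{2\pi^{d/2}}\,L^{-d}.
$$

The amplitude is $-\pi\sigma/12$ for $d=2$ and $-\sigma\zeta(3)/4\pi$ for $d=3$, whatever the short-distance form of $j$. For the fully finite quantum system, the correction to the total ground-state energy is asymptotic to $-\frac v2\Psi(0)L^{-\sigma/2}$.

**(ii)** If $d-s>\gamma\sigma$, then

$$
\chi_L(K_c)\sim\frac{2a_\perp}{gv\,\Phi(0)}\,L^{d-\gamma\sigma}.
$$

The exponent $\lambda=d-\gamma\sigma$, read off from the Gaussian sum in Ref. [2], is therefore exact for the displacement of the inverse susceptibility.

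The proof does not cover $D(\gamma)\le4$, vector spins, the ordered phase, or the rounding by the zero mode where the limits (2.3) are infinite. For $D(\gamma)<4$, Gaussian scaling functions are not expected at $n=1$.

## APPENDIX A: DERIVATION OF THE TREE BOUND FOR THE QUANTUM SYSTEM

Consider a finite ferromagnet and write $G_{12}=\langle S_{X_1}S_{X_2}\rangle$. Let $\mathcal C$ be the cluster of $X_1$ in the sum of two independent random currents with sources $\{X_1,X_2\}$ and $\emptyset$. Let $\mathcal C'$ be an independent cluster of the same kind for $X_3,X_4$. We quote from Ref. [18] and from Sec. 3 and Appendix A of Ref. [20]:

$$
|U_4|=2G_{12}\,\mathbb E\big[G_{34}-G_{\mathcal C^c}(X_3,X_4)\big]\le2G_{12}G_{34}\,\mathbb P[\mathcal C\cap\mathcal C'\ne\emptyset], \tag{A1}
$$

$$
G_{12}\,\mathbb P[X\in\mathcal C]=G(X_1,X)G(X,X_2), \tag{A2}
$$

$$
G_{12}\,\mathbb P[X,X'\in\mathcal C]\le G(X_1,X)G(X,X')G(X',X_2)+(X\leftrightarrow X'). \tag{A3}
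$$

The equality in (A1) is the intersection formula for $U_4$, conditioned on $\mathcal C$. In it, $G_{\mathcal C^c}$ vanishes if an argument lies in $\mathcal C$.

Take a Trotter approximant with $N$ periodic slices of width $\epsilon$, where $N\epsilon\ge1$. Its temporal coupling $K'$ satisfies $e^{-2K'}=\tanh\epsilon$. Let $X^-$ be the predecessor of $X$ in time.

If $X\in\mathcal C$ and $X^-\notin\mathcal C$, both currents vanish on the bond $XX^-$. Giving them arbitrary even values there preserves the sources and the event $X\in\mathcal C$. The total weight is thereby multiplied by $\cosh^2K'\ge1/(4\epsilon)$. Therefore

$$
\mathbb P[X\in\mathcal C,\ X^-\notin\mathcal C]\le4\epsilon\,\mathbb P[X\in\mathcal C].
$$

If $\mathcal C$ and $\mathcal C'$ meet, then either they share a whole time circle, or they share a point whose predecessor is missing from one of them. Hence

$$
\mathbb P[\mathcal C\cap\mathcal C'\neq\emptyset]\le(8\epsilon+N^{-1})\sum_X\mathbb P[X\in\mathcal C]\,\mathbb P[X\in\mathcal C'] .
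$$

With (A1) and (A2), this gives (e) with $c_0=18$ and $\int dX=\epsilon\sum_X$. The spatial couplings may be arbitrary non-negative numbers, and may depend on time.

## APPENDIX B: DERIVATION OF EQUATIONS (3.10) AND (3.11)

Fix $r$ and $\kappa=c/r$. Denote by a tilde the integral against $\cosh\kappa x_i$, which is multiplicative on convolutions of even kernels. Let $e=\chi^{-1}-\tilde\chi^{-1}$. It vanishes when $J=0$. Since $\tilde{\mathcal R}\ge\|\mathcal R\|_1$, Eq. (3.4) gives

$$
\dot e\le\sum_x\dot J(x)(\cosh\kappa x_i-1)+2B\chi\,e .
$$

By (3.9), at all ranges up to $r$ we have $e\le C\kappa^2r^{2-\sigma}\le1/(2\chi_r)$, provided $c$ is small. This proves (3.10). The finiteness of $\tilde\chi$ propagates along the path by this bound and by (3.7), applied in small steps.

For (3.11), the interaction does not depend on $p$, so that

$$
\dot\phi=\frac{\hat{\mathcal R}(0,p)}{\hat G(0,p)^2}-\frac{\hat{\mathcal R}(0,0)}{\chi^2}.
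$$

By (3.4), $|\hat{\mathcal R}|\le B\chi^2$ and $0\le\hat{\mathcal R}(0,0)-\hat{\mathcal R}(0,p)\le B[\chi^2-\hat G(0,p)^2]\le2B\chi^3\phi$. Consequently

$$
|\dot\phi|\le5B\chi\,\phi\qquad\text{as long as }\chi\phi\le1 . \tag{B1}
$$

We first show that $\phi_{r_0}(p)\sim a(r_0)|p|^\rho$ as $p\to0$, at $K=K_c$ and fixed $r_0$, with $c\le a(r_0)\le C$.

In the quantum case $\phi_1=p^2/4$, so (B1) gives $\phi_{r_0}\asymp p^2$ for small $p$. By Fatou's lemma $G_{r_0}$ has a finite second moment in $z$, and the assertion follows.

In the anisotropic case, remove the part $I$ of the longitudinal interaction with $|z|>m$. The remaining system has finite range and finite susceptibility, so its correlations decay exponentially by (c). Restore $I$ by (3.7), whose proof applies with $B\le C\|I\|_\infty\chi_{r_0}^2$. Integration against $1-\cos pz$ gives

$$
\chi_{r_0}-\hat G_{r_0}(0,p)=(1+\varepsilon_m)\big[\hat H_1(0,0)-\hat H_1(0,p)\big],
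$$

where $\varepsilon_m\to0$ as $m\to\infty$, uniformly in $p$. Since $\rho<2$, the bracket is asymptotic to $\|H_1\|_1^2K_\parallel c_{1,\rho}|p|^\rho$ as $p\to0$. Letting $m\to\infty$, we find $a(r_0)=K_\parallel c_{1,\rho}$.

Finally, apply (B1) between $(r_0,K_c)$ and $(r_0,K)$, and then between $(r_0,K)$ and $(r,K)$. For $|p|^\rho\le cr^{-\sigma}$ the condition $\chi\phi\le1$ persists. The change of $\ln\phi$ is at most $C_{r_0}(K_c-K)+Cr_0^{-\omega}$. Thus $a(r_0)$ converges as $r_0\to\infty$, and (3.11) holds with $a_\parallel$ equal to its limit.

## APPENDIX C: DERIVATION OF EQUATIONS (3.12) AND (3.13)

Let $\bar U(z_1,\dots,z_6)$ be $U_6$ summed over five of its six $x$-coordinates. Define

$$
N_0=\int\bar U(0,z_2,\dots,z_6),\qquad N_1=\sup_{w}\int\bar U(0,w,z_3,\dots,z_6),
$$

$$
N_2=\sup_{w,w'}\int\bar U(0,w,z_3,z_3+w',z_5,z_6),
$$

with integration over the displayed $z_i$. Thus $N_k$ has $k$ pairs at fixed separation. In the classical case the three quantities coincide. By symmetry and translation invariance, $\|T\|_1\le\|\dot J\|_\infty N_1$ and $\|T\|_*\le\|\dot J\|_\infty N_2$.

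In (3.3) with $n=6$, drop the term with $U_8\le0$. Six of the remaining terms convolve one argument of $U_6$ with $G\dot J$. For an unpaired argument, such a term contributes at most $\|\dot J\|_1\chi N_k$. For a paired argument the convolution releases the pair, and the contribution is at most $\|\dot J\|_1\|G\|_*N_{k-1}$.

The other ten terms have the form $U_4\dot JU_4$. By (e) they are bounded by trees with eight lines $G$. We bound one external line of each pair by $\|G\|_*$ and obtain $C\|\dot J\|_1\chi^{8-k}\|G\|_*^k$.

Let $\dot\Xi=\|\dot J\|_1\chi\,\Xi$, with $\Xi=\chi$ initially. By (3.5) and $\int B\chi\le C$, we have $\Xi\asymp\chi$. Using (3.2), we arrive at

$$
\frac{dN_k}{d\ln\Xi}\le(6-2k)N_k+Ck\,\Xi^{\gamma-1}N_{k-1}+C\,\Xi^{7-k(1-\gamma)} . \tag{C1}
$$

No prior finiteness of $N_k$ is needed here. Since $U_6$ is bounded, iteration shows that it lies below the solution of the corresponding linear equation, and (C1) may be applied to that solution.

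The initial values are finite. This is clear for independent classical spins, and for a single quantum spin, whose cumulants decay exponentially. For a single anisotropic chain $N_k\le N_0$, and the same linear inequality bounds $N_0$ as $K_\parallel$ is switched on.

Since $7-k(1-\gamma)>6-2k$, successive integration of (C1) gives $N_k\le C\chi^{7-k(1-\gamma)}$. This is (3.12).

From (3.5) and (3.6),

$$
\dot g=4b\chi g-\frac{\|T\|_1}{2\chi^4},\qquad0\le g\le c_0 .
$$

Hence $|\partial_rg_r|\le Cr^{-1-\omega}$, and $g_r$ is Lipschitz in $K$ at fixed $r$. So the limit (3.13) exists.

For its positivity we use a dilution argument in the spirit of Ref. [21]. Take $K=K_c$. By (3.4), $\partial_r(G_r^2)(X)\le C\|\dot J_r\|_\infty\chi_r^{2+\gamma}\le Cr^{-1-\omega}$. Also $G_{r_0}^2$ vanishes at infinity for each fixed $r_0$. Thus $(G_r^2)(0)\le C$, and there is a fixed vector $Y=(x_0,0)$ such that $c_0(G_r^2)(Y)\le1$ for all $r$.

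Let $r>2|x_0|$. Given the cluster $\mathcal C$ of Appendix A, lower the coupling of the bonds $\{X,X+Y\}$, $X\in\mathcal C$, by $\varepsilon\le J(x_0)$. Call the resulting correlation $G^\varepsilon$. Then $G_{\mathcal C^c}\le G^\varepsilon\le G$, and

$$
-\partial_\varepsilon G^\varepsilon_{34}=\int_{\mathcal C}dX\big[G^\varepsilon(X_3,X)G^\varepsilon(X+Y,X_4)+(3\leftrightarrow4)-|U_4^\varepsilon(X_3,X_4,X,X+Y)|\big].
$$

Dropping the last term bounds $G-G^\varepsilon$ from above in terms of $G$. We insert that bound in the first two terms, and bound the last term by (e). Together with (A1)–(A3), this gives a pointwise inequality involving only $U_4$ and $G$, which passes to the limits of Sec. III A. We write the steps already integrated over the external points.

With $n(X)=\int_{\mathcal C}[G(X'-X)+G(X'+Y-X)]\,dX'$, we have $\int G^\varepsilon(X,X_3)\,dX_3\ge\chi[1-\varepsilon n(X)]$. By the choice of $Y$, the integral of $|U_4^\varepsilon|$ over $X_3,X_4$ is at most $\chi^2$. Hence

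$$
\iint(G_{34}-G_{34}^\varepsilon)\,dX_3\,dX_4\ge\chi^2\int_{\mathcal C}\big\{\varepsilon-\varepsilon^2[n(X)+n(X+Y)]\big\}\,dX .
$$

Using (A1)–(A3) and integrating over $X_2$, we obtain

$$
g_r\ge2\varepsilon\big[1-8\varepsilon(G_r^2)(0)\big].
$$

A small fixed $\varepsilon$ gives $g>0$.

## APPENDIX D: DERIVATION OF THE ESTIMATES (4.1)

Let $r\le R$ and $\mathcal S=\{X:|x|_\infty\le L/3\}$. The two geometries have the same couplings in $\mathcal S$. Bonds leaving $\mathcal S$ start at $|x|_\infty\ge L/3-R$. By (3.10), the quantity

$$
\varphi=\int_{X'\in\mathcal S}\int_{X''\notin\mathcal S}G_{\mathcal S}(0,X')\,J_r(X''-X')
$$

is negligible.

Apply (c) in finite volume, integrate over $X$, and take the supremum over the starting point. In either geometry the susceptibility is then at most $\|G_{\mathcal S}(0,\cdot)\|_1/(1-\varphi)$. Since $G\ge G_{\mathcal S}(0,\cdot)$, the norm $\|G-G_{\mathcal S}(0,\cdot)\|_1$ is negligible. This proves $\chi_{r,L}\le2\chi_r$ and the $\|\cdot\|_1$ estimate.

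It also shows that, in both geometries, $G$ has negligible mass at $|x|_\infty\ge L/20$. By (3.2) and $V\le c_0G^2$, the functions $G$ and $V$ are pointwise negligible at $|x|_\infty\ge L/10$. By (3.10), so are the sums over their distant bulk images.

Now switch off the bonds leaving $\mathcal S$. By (b), a correlation of at most four spins with $|x|_\infty\le L/10$ changes negligibly, uniformly in their $z$-coordinates. So $G$ and $U_4$ agree there in the two geometries, up to negligible terms. This gives the pointwise estimate for $G$. Integration of $\dot f$ over $1\le r\le R$ gives the estimate for $f$.

For $V$, restrict $X_3$ and $X_4$ to $|x|_\infty\le L/10$ and $|z|\le L^m$. This window has polynomial volume, so it contributes negligibly to the difference. By (3.11),

$$
\int_{|z|>L^m/2}G_R\,dX\le C\sup_{|p|\le2L^{-m}}\big[\chi_R-\hat G_R(0,p)\big]\le C\chi_R^2L^{-m\rho}
$$

for large $m$. By the $\|\cdot\|_1$ estimate, the same holds for $G_{R,L}$. Thus (e) bounds the contribution from outside the window by $L^{C-m}$, with $C$ independent of $m$. Since $m$ is arbitrary, the estimate for $V$ follows.

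## APPENDIX E: LARGE-$L$ BEHAVIOUR OF THE SUMS $\Sigma_n$

Put $\mathcal I=\chi_RI$, $\mathcal G=G_R/\chi_R$, $Z_n=\nu\,\mathcal G^{n-1}$ and $\tau=n\chi_R$. The kernel $\mathcal I$ has mass $1-t_L\chi_R$, and

$$
\Sigma_n=\sum_xZ_n(x,0)\sum_{l\in\Lambda\setminus\{0\}}\mathcal I^n(Ll-x). \tag{E1}
$$

*The factor $\mathcal I^n$.* We have $1\mp\hat{\mathcal I}(q)=\chi_R[t_L+\sum_xI(x)(1\mp\cos q\cdot x)]$, and $I(x)\asymp|x|^{-d-\sigma}$ for $R\le|x|\le R'/2$. Keep only a shell $|x|\asymp\max(R,1/|q|)$, and use $t_L\ge cR'^{-\sigma}$ when this shell extends beyond $R'/2$. This gives

$$
|\hat{\mathcal I}(q)|\le\exp\big\{-c\chi_R\big[t_L+\min(|q|^\sigma,R^{-\sigma})\big]\big\}.
$$

For $n\ge2$, Parseval's identity bounds the contribution of $|q|>1/R$ to the inversion formula by $Ce^{-cn}R^{-d}$, in either geometry. Therefore

$$
\|\mathcal I^n\|_\infty\le C\tau^{-d/\sigma},\qquad\|(\mathcal I^n)^{\rm per}\|_\infty\le Ce^{-ct_L\tau}\,\tau^{-d/\sigma}\big(1+\tau^{1/\sigma}/L\big)^s . \tag{E2}
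$$

For $n=1$ these bounds are immediate.

If $u_n\to u>0$, then $\hat{\mathcal I}(k/L)^n\to e^{-u(y+|k|^\sigma)}$, because $R\ll L\ll R'$. Apply dominated convergence to the inversion formulas for $(\mathcal I^n)^{\rm per}$ and $\mathcal I^n$, and subtract. For any $\varepsilon>0$ we get

$$
L^d\sum_{l\ne0}\mathcal I^n(Ll-x)\to e^{-yu}\Theta(u),\qquad\text{uniformly for }|x|\le L^{1-\varepsilon}. \tag{E3}
$$

We also need

$$
\mathcal I^n(x)\le C\tau|x|^{-d-\sigma}, \tag{E4}
$$

which follows by the usual truncation of jumps. Put $w=|x|/m$, with a large fixed $m$. If $w^\sigma\le\tau$, use (E2). Otherwise, walks with a jump longer than $w$ contribute at most $n\sup_{|x'|>w}\mathcal I(x')\le C\tau|x|^{-d-\sigma}$.

In every other walk, one half of the steps has a total displacement of at least $|x|/2$. Choose $\kappa$ by $e^{\kappa w}=w^\sigma/\tau$. The exponential moment of one coordinate of a truncated step is at most $1+C(R/w)^\sigma e^{\kappa w}\le1+C/n$. So this displacement has weight at most $C(\tau/w^\sigma)^{m/(2\sqrt d)}$. The other half contributes a factor $C\tau^{-d/\sigma}$. Taking $m\ge2\sqrt d\,(1+d/\sigma)$ proves (E4).

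*The factor $Z_n$.* By (e) and (3.13), $Z_n\le C\mathcal G^{n'}$, with $n'=n$ or $n+1$. Equation (3.10) implies

$$
\int\mathcal G^{n'}(X)\cosh\frac{cx_i}{R\sqrt{n'}}\,dX\le(1+1/n')^{n'}\le C .
$$

For bounded $u_n$ we have $R\sqrt{n'}\le CL^{1-2\varepsilon}$, where $\varepsilon=\delta(2-\sigma)/4$. Together with (3.2), this shows that the terms of (E1) with $|x|>L^{1-\varepsilon}$ are then negligible.

When $z$ is present, $\hat{\mathcal G}(0,p)=[1+\chi_R\phi_R(p)]^{-1}$, and $\phi_R(p)\ge c|p|^\rho$ for all $p$. For small $\chi_R|p|^\rho$ this is (3.11), and for large $\chi_R|p|^\rho$ it is (f). In between, it follows from the large case and $1-\hat{\mathcal G}(0,p)\ge m^{-2}[1-\hat{\mathcal G}(0,mp)]$, with a fixed integer $m$.

Moreover, $0\le1-\hat\nu(0,p)\le C[1-\hat{\mathcal G}(0,p)]$. Fourier inversion in $p$ and dominated convergence now give

$$
\sum_xZ_n(x,0)\le C\tau^{\gamma-1},\qquad
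\sum_xZ_n(x,0)\sim\frac{\Gamma(1+1/\rho)}{\pi(a_\parallel\tau)^{1/\rho}}=\frac v{\Gamma(\gamma)}(a_\perp\tau)^{\gamma-1}. \tag{E5}
$$

The first relation holds for all $n$, and the second when $u_n\to u>0$. In the classical case the sum equals $1$, which agrees with the last expression.

Equations (E1), (E3) and (E5) give (4.6a). Combining (E5) with (E4) for $u_n\le1$, and with (E2) for $u_n\ge1$, gives (4.6b).
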